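# Travelling waves and invasions along a lethal boundary

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Assumptions and main results. 3. Preliminaries. 4. Classification result. 5. Convergence for compactly supported data.

**Abstract.** A population with KPP growth occupies a half-space of $\mathbb R^N$ whose boundary is lethal. We determine all its travelling waves: those of speed $c$ correspond one-to-one to the nonzero finite measures on an explicit piece of a sphere. At the minimal speed this set is a point, so the wave is unique up to shifts. We also prove that solutions with compactly supported data converge to this wave along the boundary, with the delay $\frac{N+4}{2}\ln t$. The reaction need not be concave. These results answer questions of J. Berestycki, Graham, Kim and Mallein.

**Key Words:** KPP equation, half-space, travelling waves, entire solutions, logarithmic delay.

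## 1 Introduction

This article concerns the solutions $u(t,x,y)\in[0,1]$ of

$$
\begin{cases}\partial_tu-\Delta u=f(u), & (x,y)\in\mathbb H:=\mathbb R^{N-1}\times(0,+\infty),\\ u(t,x,0)=0,& x\in\mathbb R^{N-1},\end{cases}\tag{1.1}
$$

where $N\ge2$ and $f$ is of KPP type with $f'(0)=1$. Here $u$ is the density of a population that disperses, reproduces, and dies at the edge of its habitat. We find all the travelling waves of (1.1), and we show that the slowest one describes the invasion along the edge.

**Survival and spreading.** H. Berestycki and Graham [4] showed that the population survives and spreads at speed $2$, leaving behind a steady state $\varphi(y)$. They also constructed waves moving parallel to the boundary at each speed $c\ge2$.

**The confined case.** If walls [6] or an unfavourable environment [3] confine the population in the transverse variable, there is an isolated transverse principal eigenvalue. Peltier [17] used its eigenfunction to locate accelerating invasions along an environmental gradient. His method compares the solution with products of a tail and a transverse eigenfunction. Lower bounds come from small products, truncated by a Dirichlet condition, together with a Harnack inequality. The conclusion, which extends [13], is that the level sets can be read from the size and the orientation of the tail.

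**The whole space.** For concave $f$, Hamel and Nadirashvili [11] built a large family of entire solutions in $\mathbb R^N$ by mixing planar fronts, and conjectured that it is dense. Guo, Wang and Zhou [10] recently proved this for concave $C^2$ reactions, with a measure representation of the critical solutions. Compactly supported data produce a front at distance $2t-\frac{N+2}2\ln t+O(1)$, see [8, 9, 18].

**The half-space.** The closest work is that of J. Berestycki, Graham, Kim and Mallein [7]. For the reactions generated by a branching Brownian motion, all of which are concave, they proved that the minimal wave of (1.1) is unique. They also constructed a family of faster waves. Three questions are left open there.

1. What are all the travelling waves?
2. Does uniqueness hold for KPP reactions that do not come from a branching process?
3. Do solutions of the Cauchy problem converge to a wave?

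A treatment of the third question is announced in [7]; we know of no published version. Examples of entire solutions on the half-line are given in [15].

**Tails and their orientation in problem (1.1).** We answer the three questions under Assumption 2.1 below. As in [17], our preliminary lower bounds use small truncated subsolutions and a Harnack inequality. The transverse eigenfunction is now $\Gamma_0(y)=y$, which does not confine, so tails may point in many directions. We record their rates and directions in a measure, and prove that this measure determines the solution.

## 2 Assumptions and main results

### 2.1 The function $f$

The following is assumed throughout.

**Assumption 2.1.** For some $\alpha\in(0,1)$, $f\in C^{1,\alpha}([0,1])$, and

$$f(0)=f(1)=0,\qquad f'(0)=1,\qquad f'(1)<0,\qquad 0<f(u)\le u\ \text{ on }(0,1).$$

Moreover, $f'\le1$ on $[0,u_*]$ for some $u_*>0$.

The last condition only concerns a neighbourhood of $0$. It follows from the others if $f$ is analytic at $0$, or is $C^2$ with $f''(0)\ne0$. We use it only in Lemma 4.2, and we do not treat KPP reactions that violate it. Neither $f'$ nor $f(u)/u$ needs to be monotone.

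Let $\varphi$ solve $\varphi''+f(\varphi)=0$, $\varphi(0)=0$, $\varphi(+\infty)=1$. Then $\varphi'>0$ on $[0,+\infty)$. We use two known facts: the only nonzero steady state with values in $[0,1]$ is $\varphi$ for problem (1.1) [2, 4], and is $1$ for the equation in $\mathbb R^N$ [1].

In particular the solution starting from $1$ decreases to $\varphi$. Hence every *entire* solution, meaning one defined for all $t\in\mathbb R$, satisfies $u\le\varphi$. We let $\mathcal E$ be the set of entire solutions other than $\varphi$, with the topology of locally uniform convergence.

### 2.2 Some eigenelements

The generalized principal eigenfunction of $-\partial_{yy}$ on the half-line, with Dirichlet condition, is $\Gamma_0(y)=y$. For $\eta>0$ put $\Gamma_\eta(y)=\sinh(\eta y)/\eta$. For $\lambda=(\xi,\eta)$, the product

$$K_\lambda(t,x,y)=e^{(1+|\lambda|^2)t-\xi\cdot x}\,\Gamma_\eta(y)$$

solves the linearization of (1.1) at $0$. The relevant parameters form the closed half-ball

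$$\mathbb D=\{\lambda=(\xi,\eta)\in\mathbb R^{N-1}\times[0,+\infty):|\lambda|\le1\}.$$

We write $g(\lambda)=1-|\lambda|^2$. We let $\mathcal M$ be the set of finite nonnegative measures on $\mathbb D$, with the weak topology.

### 2.3 The tail measure

The *tail measure* of $u\in\mathcal E$ is the following limit in $\mathcal M$:

$$\nu[u]=\lim_{s\to+\infty}\ 2\Big(\frac s\pi\Big)^{N/2}\eta\,g(\lambda)\,e^{sg(\lambda)}\,u(-s,-2s\xi,2s\eta)\,d\xi\,d\eta.\tag{2.1}$$

**Theorem 2.2 (The tail determines the solution).** *The limit (2.1) exists, and $u\mapsto\nu[u]$ is a homeomorphism from $\mathcal E$ onto $\mathcal M$. It has the following properties.*

*(i) $u_1\le u_2$ if and only if $\nu[u_1]\le\nu[u_2]$.*

*(ii) The tail measure of $u(t+h,x+a,y)$ is $e^{(1+|\lambda|^2)h-\xi\cdot a}\,\nu[u]$.*

*(iii) Let $M=\frac{1+y}{y}\int_{\mathbb D}K_\lambda\,d\nu[u]$ and $\theta\in(0,1)$. There are constants $\kappa,C_\theta>0$, independent of $u$, such that*

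$$M\ge\kappa\,(u/\varphi)^2\ \text{ everywhere},\qquad M\le C_\theta\ \text{ wherever }u\le\theta\varphi.$$

By (iii), the explicit function $M$ lies between two positive constants on each level set $\{u=\theta\varphi\}$.

### 2.4 Main result: all the travelling waves

As in [7], a *wave of speed* $c\ge0$ is a solution $u=\Psi(x-cte_1,y)$ other than $0$ and $\varphi$. No monotonicity and no limits at infinity are required. Set

$$\Sigma_c=\{\lambda\in\mathbb D:\ 1+|\lambda|^2=c\,\xi_1\}.$$

**Theorem 2.3 (Classification of the waves).** *The map $u\mapsto\nu[u]$ is a bijection from the waves of speed $c$ onto the nonzero finite nonnegative measures on $\Sigma_c$. Every wave decreases in $x_1$ from $\varphi$ to $0$.*

*There is no wave if $c<2$. If $c=2$, there is exactly one up to shifts in $x_1$, and it depends only on $(x_1,y)$.*

We denote by $\Phi(x_1,y)$ the profile of the minimal wave with tail measure $\delta_{(e_1,0)}$. By Theorem 2.2 (iii), the level sets of $\Phi/\varphi$ satisfy $x_1=\ln(1+y)+O(1)$. This logarithmic bending was discovered in [7] for branching reactions.

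**Example 2.4.** If $N=2$ and $c>2$, then $\Sigma_c$ is a closed arc. After rescaling, its interior is the parameter set of the faster waves of [7]. The two endpoints give further waves. For the endpoint with $\eta=0$, the level sets satisfy $\xi x=\ln(1+y)+O(1)$. For the endpoint with $|\lambda|=1$, they stay within bounded distance of an oblique line moving with normal speed $2$.

**Example 2.5.** Let $N=2$ and let $\nu$ be Lebesgue measure on $[0,1]\times\{0\}$. Then $M$ decreases in $x$, and is comparable to $(1+y)e^t/x$ for $x\ge2t\ge2$. For large $t$, the level sets of the corresponding entire solution lie where $x$ is comparable to $(1+y)e^t$. This solution accelerates, like the heavy-tailed solutions of [13, 17].

### 2.5 When the initial data is compactly supported

**Theorem 2.6 (Convergence to the minimal wave).** *Let $u$ solve (1.1) for $t>0$, with a compactly supported initial datum $0\le u_0\le1$ that is not almost everywhere zero. For every unit vector $e\in\mathbb R^{N-1}$ there is $x_e\in\mathbb R$ such that, as $t\to+\infty$,*

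$$u\Big(t,\ \big(2t-\tfrac{N+4}2\ln t\big)e+x,\ y\Big)\longrightarrow\Phi(x\cdot e-x_e,\,y)\qquad\text{locally uniformly in }\overline{\mathbb H}.$$

The proofs run as follows. Dividing $u$ by $\Gamma_0$ gives an equation in $\mathbb R^{N+2}$. Product subsolutions show that competition is negligible inside a backward cone of slope $2$. The Appell transformation turns this cone into a cylinder over the unit ball, and competition then acts only in a thin layer around the sphere. The weight $g$ vanishes on the sphere, so it defines an almost conserved quantity, whose initial value is $\nu[u]$. The estimates are uniform in the vertex of the cone. This allows a sliding argument that needs no concavity.

Besides using small subsolutions as in [17], we borrow several ideas. Division by $y$ is the classical Doob transform, which appears in [7] as a Bessel process. The use of the Appell transformation for ancient solutions of the heat equation goes back to Widder [19]. The almost conserved quantity is an analytic form of the derivative martingale of [14]. The moving Dirichlet wall comes from [12], and matching through the diffusive scale comes from [16, 18]. For the sliding method, see [5, 6].

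**Outline of the paper.** Section 3 contains the subsolutions and the linear estimates. Theorems 2.2 and 2.3 are proved in Section 4, and Theorem 2.6 in Section 5. The letters $C$ and $\kappa$ denote large and small positive constants that may change from line to line.

## 3 Preliminaries

### 3.1 Factoring out the eigenfunction

Let $n=N+2$ and $X=(x,z)\in\mathbb R^{N-1}\times\mathbb R^3$. For a solution $u$ of (1.1), put

$$U(t,X)=\frac{u(t,x,|z|)}{|z|},\qquad\rho(t,X)=\frac{u(t,x,|z|)}{\varphi(|z|)},$$

both extended by continuity to $z=0$.

Extend $u$ and $f$ as odd functions. Schauder estimates bound $u$ and $\partial_yu$ in $C^{1+\alpha/2,\,2+\alpha}$, uniformly once the solution has existed for one unit of time. For such times $\rho$ and $\partial_t\rho$ are uniformly bounded, and $U$ is a classical solution in $\mathbb R^n$ of

$$\partial_tU-\Delta U=(1-q)U,\qquad q=Q(|z|U),\qquad Q(u):=1-\frac{f(u)}u.\tag{3.1}$$

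Note that $0\le Q(u)\le\min(1,Cu^\alpha)$. The parabolic Harnack inequality therefore applies to $U$ with uniform constants. If $u\in\mathcal E$, the strong maximum principle gives $\rho<1$ everywhere.

For $p=(t_0,X_0)$ with $X_0=(x_0,z_0)$, define

$$W_p(t,X)=(1+|z_0|)\,U(t_0+t,X_0+X).$$

This function solves

$$\partial_tW-\Delta W=\big(1-Q(\omega W)\big)W,\qquad\omega(X):=\frac{|z_0+z|}{1+|z_0|}\le1+|X|.\tag{3.2}$$

The right-hand side is uniformly Lipschitz in $W$. Since $\varphi(y)/y$ is comparable to $1/(1+y)$,

$$W_p(0,0)\ge\kappa\rho(p),\qquad W_p(t,X)\le C(1+|X|)\,\rho(t_0+t,X_0+X).\tag{3.3}$$

### 3.2 Preliminary estimates

**Lemma 3.1.** *Let $u\in\mathcal E$ and $\rho(t_0,X_0)\le\theta<1$. Then $\rho(t_0-L,X_0)\le C_\theta e^{-L/2}$ for all $L\ge0$, where $C_\theta$ depends only on $\theta,f,N$.*

*Proof.* Choose $R$ so that the principal Dirichlet eigenvalue of a ball of radius $R$ in $\mathbb R^N$ is at most $1/4$. Centre the ball at $(x_0,|z_0|+R+1)$. Let $\Gamma^R$ be its eigenfunction, with maximum $1$, extended by zero. Choose $\delta>0$ with $f(u)\ge3u/4$ on $[0,\delta]$.

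Put $\varepsilon=\rho(t_0-L,X_0)$, which we may assume positive. By the Harnack inequality, $u(t_0-L+1,\cdot)\ge\kappa\varepsilon$ on the ball. The function

$$\min\big(\delta,\ \kappa\varepsilon e^{(t-t_0+L-1)/2}\big)\,\Gamma^R$$

is a subsolution. Hence $u\ge\delta\Gamma^R$ for $t\ge t_0-T$, where $T=L-1-2\ln^+\big(\delta/(\kappa\varepsilon)\big)$. It suffices to bound $T$ from above in terms of $\theta$.

Suppose that $T\to+\infty$ along a sequence of solutions and points. Translate $(t_0,x_0)$ to the origin, and translate also in $y$ if $|z_0|\to+\infty$. A subsequence converges locally in $C^1$ to an entire solution in $\mathbb H$ or in $\mathbb R^N$. The limit lies above a translate of $\delta\Gamma^R$ at all times.

The solution starting from this stationary subsolution increases to a nonzero steady state. So the limit equals $\varphi$ or $1$, respectively. Then $\rho(t_0,X_0)\to1$, a contradiction. ∎

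**Lemma 3.2.** *There is $k_0=k_0(f,N)>0$ with the following property. If $u$ solves (1.1) for $t>t_1-1$, if $s\ge2$ and if $|X_2-X_1|\le2s$, then*

$$\rho(t_1+s+3,X_2)\ge s^{-k_0}\min\Big\{1,\ \rho(t_1,X_1)\,e^{s-|X_2-X_1|^2/(4s)}\Big\}.$$

*Proof.* Let $W=W_{(t_1,X_1)}$. The Harnack inequality gives $W(1,\cdot)\ge\kappa W(0,0)$ on the unit ball. As $W$ is a supersolution of the heat equation,

$$W(3,X)\ge\kappa W(0,0)e^{-|X|^2/6}.$$

Write $X_2-X_1=2sre$ with $|e|=1$ and $r\in[0,1]$, and put $Y=(1-r^2)s$. For $1\le\sigma\le s$, let $\zeta=X-2\sigma re$ and

$$S(\sigma,X)=\frac{(e\cdot\zeta)^+}{\sigma^{1+n/2}}\,e^{\sigma-|X|^2/(4\sigma)}=\frac{(e\cdot\zeta)^+}{\sigma^{1+n/2}}\,e^{(1-r^2)\sigma-re\cdot\zeta-|\zeta|^2/(4\sigma)}.$$

Where it is positive, $S$ solves $\partial_\sigma S=\Delta S+S$. Moreover $S(1,X)\le Ce^{-|X|^2/6}$ and $(1+|X|)S\le Cse^Y$.

Take $\varepsilon=\kappa\min\{W(0,0),\,s^{-1-1/\alpha}e^{-Y}\}$ with $\kappa$ small. Then $\underline W=\varepsilon e^{-\sigma/s}S$ satisfies $\omega\underline W\le1$ and $Q(\omega\underline W)\le1/s$. It is thus a subsolution of (3.2), and it lies below $W(3,\cdot)$ at $\sigma=1$. By comparison,

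$$W(s+2,\,2sre+e)\ge\kappa\varepsilon s^{-1-n/2}e^Y.$$

Apply the Harnack inequality again, then (3.3). Since $s\ge2$, the constants can be absorbed in a power of $s$. ∎

**Lemma 3.3 (Estimate in a backward cone).** *Let $u\in\mathcal E$ and $\rho(p)\le\theta<1$. There are $A,k$, depending only on $\theta,f,N$, such that*

$$W_p(-s,X)\le As^ke^{-s+|X|^2/(4s)}\qquad\text{for }s\ge\tfrac14,\ |X|\le2s.$$

*Proof.* We may assume that $s$ is large. Put

$$Y=s-\frac{|X|^2}{4s},\qquad\varepsilon=\rho(t_0-s,X_0+X),\qquad L=4k_0\ln s,\qquad s'=s-L-3.$$

By (3.3), it suffices to show that $\varepsilon\le e^{2L+6-Y}$. If $|X|>2s'$, this holds because $Y\le2s-|X|\le2L+6$. Otherwise $s'-|X|^2/(4s')\ge Y-2L-6$, and the two previous lemmas give

$$C_\theta s^{-2k_0}\ge\rho(t_0-L,X_0)\ge s^{-k_0}\min\{1,\ \varepsilon e^{Y-2L-6}\}.$$

For large $s$ the minimum is therefore less than $1$. ∎

### 3.3 A linear problem in the unit ball

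In this subsection $\lambda\in\mathbb R^n$, $B$ is the open unit ball, and $g=1-|\lambda|^2$. The Appell transform of a function $W$ is

$$(\mathcal AW)(\tau,\lambda)=\Big(\frac s\pi\Big)^{n/2}e^{sg(\lambda)}\,W(-s,-2s\lambda),\qquad s=\frac1{4\tau}.$$

A direct computation gives $(\partial_\tau-\Delta)\mathcal AW=4s^2\mathcal A(\partial_tW-\Delta W-W)$. With $X=-2s\lambda$,

$$\mathcal AW\,d\lambda=(4\pi s)^{-n/2}e^{s-|X|^2/(4s)}\,W(-s,X)\,dX.\tag{3.4}$$

The transform of $E_{\lambda_0}(t,X):=e^{(1+|\lambda_0|^2)t-\lambda_0\cdot X}$ is the heat kernel with pole $\lambda_0$.

**Definition 3.4.** A function $v\ge0$ is *admissible* on a subinterval of $(0,1]$, with constants $A,k$, if it solves $\partial_\tau v=\Delta v-Vv$ in $\mathbb R^n$ with $0\le V\le\tau^{-2}$, and

$$v\le A\tau^{-k}(1+|\lambda|)\,e^{g/(4\tau)}\quad\text{in }\mathbb R^n,\tag{3.5}$$

$$v\le A\tau^{-k}\ \text{ in }B,\qquad V\le A\ \text{ where }g\ge\tau^{3/4}.\tag{3.6}$$

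For $v=\mathcal AW_p$ we have $V=Q(\omega W_p)/(4\tau^2)$, and (3.5) follows from (3.3). The first bound in (3.6) then implies the second with a larger $A$, because it gives $W_p\le C\tau^{-k}e^{-g/(4\tau)}$ in $B$. Lemma 3.3 thus shows that

$$u\in\mathcal E,\ \rho(p)\le\theta<1\ \Longrightarrow\ \mathcal AW_p\text{ is admissible on }(0,1],\tag{3.7}$$

with constants depending only on $\theta,f,N$.

Below, constants depend only on $A,k,n$. We write

$$m(\tau)=\int v\,d\lambda,\qquad\mu(\tau)=\sqrt\tau\,m(\tau),\qquad I_\phi(\tau)=\int v\,\phi\,g^+d\lambda,\qquad I=I_1.$$

**Lemma 3.5 (One dyadic step).** *Let $\tau\le1/2$.*

*(a) Let $v\ge0$ be a continuous subsolution of the heat equation on $[\tau,2\tau]$ that satisfies (3.5). Then $m$ is nonincreasing, and*

$$I(2\tau)\le I(\tau)+C\tau^{1/4}\mu(\tau)+C\tau,\tag{3.8}$$

$$\mu(2\tau)\le CI(\tau)+C\tau^{1/4}\mu(\tau)+C\tau.\tag{3.9}$$

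*(b) If $v$ is admissible on $[\tau,2\tau]$, then for $\tau'\in[\tau,2\tau]$ and $\|\phi\|_{C^2(\mathbb R^n)}\le1$,*

$$\int_\tau^{2\tau}\!\!\int Vv|g|\ +\ |I_\phi(\tau')-I_\phi(\tau)|\le C\tau^{1/4}\big(\mu(\tau)+1\big).\tag{3.10}$$

*Proof.* Put $\beta=\tau^{3/4}$ and $B'=\{g>-\beta\}$. By (3.5), outside $B'$ both $v$ and its integrals against polynomial weights are smaller than any power of $\tau$.

(a) Comparison with the heat equation shows that $m$ is nonincreasing. Let $H$ solve the Dirichlet heat equation in $B'$ with $H(\tau)=v(\tau)$. Then $v\le H+C\tau$ in $B'$. The function $g+\beta$ is superharmonic and vanishes on $\partial B'$, so

$$\int_{B'}H(2\tau)(g+\beta)\le\int_{B'}v(\tau)(g+\beta)\le I(\tau)+\beta m(\tau).$$

This gives (3.8).

By comparison with a tangent half-space, the Dirichlet solution in $B'$ with initial datum $1$ is, after time $\tau$, at most $\operatorname{dist}(\lambda,\partial B')/\sqrt{\pi\tau}\le(g+\beta)/\sqrt\tau$. The Dirichlet heat kernel is symmetric, so $\int H(2\tau)\le\tau^{-1/2}(I(\tau)+\beta m(\tau))$. This gives (3.9).

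(b) Integrating the equation gives $\int_\tau^{2\tau}\!\int Vv\le m(\tau)$. The region $|g|\le2\beta$ thus contributes at most $2\beta m(\tau)$ to the first term of (3.10). The region $g>2\beta$ contributes at most $A\tau m(\tau)$ by (3.6), and the rest is negligible.

For the second term, note that $\int vg^-\le\beta m(\tau)+C\tau$ on $[\tau,2\tau]$. It remains to integrate the identity

$$\frac d{d\tau}\int v\phi g=\int v\,\Delta(\phi g)-\int Vv\phi g.\qquad∎$$

**Proposition 3.6 (Initial trace).** *Let $v$ be admissible on $(0,1]$. Then $\mu\le C$. There is a nonnegative measure $\nu$ on $\overline B$, called the trace of $v$, such that $\nu(\overline B)\le C$ and*

$$\Big|I_\phi(\tau)-\int\phi\,d\nu\Big|\le C\|\phi\|_{C^2}\,\tau^{1/4}\qquad(\tau\le1/2).\tag{3.11}$$

*If $v_1,v_2$ are admissible with traces $\nu_1\le\nu_2$, then $\int(v_1-v_2)^+g^+\to0$ as $\tau\to0$.*

*Proof.* By (3.5) and (3.6), $\mu\le C\tau^{-a}$ for some $a>0$, which we take outside $\frac14\mathbb Z$. If $a>1/4$, summing (3.10) over the dyadic scales between $\tau$ and $1$ gives $I\le C\tau^{1/4-a}$. Then (3.9) gives $\mu\le C\tau^{1/4-a}$.

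After finitely many steps we reach $a<1/4$, and the same argument gives $I+\mu\le C$. Summing (3.10) over the scales below $\tau$ now yields $\nu$, the estimate (3.11), and $\int_0^\tau\!\int Vv|g|\le C\tau^{1/4}$. From the identity

$$I'=-2n\int_Bv+2\int_{\partial B}v-\int_BVvg$$

we also obtain $\int_0^\tau\!\int_{\partial B}v\le C\tau^{1/4}$.

For the last assertion, fix $\tau$ and $\phi\in C_c^\infty(B)$ with $0\le\phi\le1$. Let $\psi$ solve the backward Dirichlet heat equation on $[0,\tau]\times B$ with $\psi(\tau)=\phi g$. Then $0\le\psi\le g$, so $|\nabla\psi|\le2$ on $\partial B$. Also $\psi/g$ is continuous on $[0,\tau]\times\overline B$. Testing the equation with $\psi$ gives

$$\Big|I_\phi(\tau)-\int\frac{\psi(0)}g\,d\nu\Big|\le2\int_0^\tau\!\!\int_{\partial B}v+\int_0^\tau\!\!\int_BVvg\le C\tau^{1/4}.$$

Hence $\int(v_1-v_2)(\tau)\,\phi g\le C\tau^{1/4}$, with $C$ independent of $\phi$. Take the supremum over $\phi$. ∎

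**Lemma 3.7.** *Let $v\ge0$ be a continuous subsolution of the heat equation on $(0,1]$. Assume (3.5), $\mu\le A$, and $I(\tau)\to I_*$ as $\tau\to0$. Then*

$$m(\tau)\le C\big(I_*\tau^{-1/2}+\tau^{1/2}\big).$$

*In particular, $v\equiv0$ if $I_*=0$.*

*Proof.* Suppose $\mu\le C(I_*+\tau^a)$ with $0\le a\le3/4$. Summing (3.8) over the scales below $\tau$ gives $I\le C(I_*+\tau^{a+1/4})$. By (3.9), $\mu$ obeys the same bound. Starting from $a=0$, four steps prove the estimate. If $I_*=0$, the nonincreasing function $m\ge0$ tends to $0$ as $\tau\to0$, so it vanishes. ∎

## 4 Classification result

### 4.1 The tail measure and the level sets

Let $u\in\mathcal E$. By (3.7), the transform of $U=W_{(0,0)}$ has a trace $\nu$. It is invariant under rotations of the last three coordinates. We identify such measures with their images in $\mathcal M$ under $(\xi,\lambda')\mapsto(\xi,|\lambda'|)$.

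In polar coordinates, (3.11) says that the limit (2.1) exists and equals $\nu$. The average of $E_\lambda$ over these rotations is $K_\lambda/y$. The function $M$ of Theorem 2.2 is therefore

$$M(p)=(1+|z_0|)\int E_\lambda(p)\,d\nu(\lambda).$$

**Lemma 4.1.** *The trace of $\mathcal AW_p$ is $(1+|z_0|)E_\lambda(p)\,\nu$. Assertions (ii) and (iii) of Theorem 2.2 hold.*

*Proof.* Use (3.4) to write $I_\phi$ for the translate $U(t_0+\cdot,X_0+\cdot)$, with parameter $s+t_0$, as an integral of $U(-s,X)$. Put $X=-2s\lambda$. For large $s$, only $|\lambda|\le2$ contributes.

The kernel in this integral is the kernel of (3.4) multiplied by $E_\lambda(p)(1+O(1/s))$, and $\phi g^+$ is evaluated at $\lambda+O(1/s)$. The mass of $\mathcal AU$ is $O(\sqrt s)$, so the errors tend to $0$. This proves the first assertion and (ii).

The trace of $\mathcal AW_p$ has total mass $M(p)$. Hence the upper bound in (iii) follows from (3.7) and Proposition 3.6.

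For the lower bound, suppose first that $0<\rho(p)\le1/2$. Since $W_p$ is a subsolution of the linearized equation, (3.4) and Lemma 3.7 give

$$\kappa\rho(p)\le W_p(0,0)\le m(\tau)\le C\big(M(p)\tau^{-1/2}+\tau^{1/2}\big).$$

Taking for $\tau$ a small multiple of $\rho(p)^2$, we get $M(p)\ge\kappa\rho(p)^2$. If $\rho(p)>1/2$, Lemma 3.1 provides an earlier time at which $\rho(\cdot,X_0)=1/2$. We conclude because $M$ is nondecreasing in time. ∎

### 4.2 Comparison

We first need the stability of $\varphi$. Let $\mathcal L=\partial_{yy}+f'(\varphi)$, and choose $y_0$ such that $f'(\varphi)\le f'(1)/2$ on $[y_0,+\infty)$. Let $\chi\ge0$ be continuous, compactly supported, and positive on $[0,y_0]$. Define $b$ by

$$b(0)=1,\qquad(\varphi')^2b'=\int_y^{+\infty}(\varphi')^2\chi.$$

Since $\mathcal L\varphi'=0$, we have $\mathcal L(b\varphi')=-\chi\varphi'$. For small $\delta>0$, the function $\psi=b\varphi'+\delta$ therefore lies between two positive constants and satisfies $\mathcal L\psi\le-2\gamma\psi$ for some $\gamma>0$.

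Fix $0<\varepsilon\le\min(u_*,1/4)$ such that $f'$ varies by at most $\gamma$ on intervals of length $\varepsilon$.

**Lemma 4.2.** *Let $u_1,u_2\in\mathcal E$ with $\nu[u_1]\le\nu[u_2]$. If $\rho_1\le\rho_2$ on the set $\{\rho_1\ge\varepsilon,\ \rho_2\le1-\varepsilon\}$, then $u_1\le u_2$.*

*Proof.* The set $\{\rho_1>\rho_2\}$ is the union of

$$O_0=\{\rho_2<\rho_1<\varepsilon\}\qquad\text{and}\qquad O_1=\{1-\varepsilon<\rho_2<\rho_1\},$$

and $\rho_1=\rho_2$ on the boundary of each.

Since $f'\le1$ on $[0,\varepsilon]$, the continuous function $w=(U_1-U_2)\mathbf 1_{O_0}$ is a subsolution of $\partial_tw=\Delta w+w$. Moreover

$$0\le\mathcal Aw\le(\mathcal AU_1-\mathcal AU_2)^+\le\mathcal AU_1.$$

By Proposition 3.6, Lemma 3.7 applies to $\mathcal Aw$ with $I_*=0$. Thus $w=0$ for $t\le-1/4$, and for all $t$ by the maximum principle.

Next consider $w=(u_1-u_2)\mathbf 1_{O_1}$ on $\mathbb R\times\mathbb H$. It is a bounded subsolution of $\partial_tw=\Delta w+(f'(\varphi)+\gamma)w$ that vanishes at $y=0$. Hence $w(t,\cdot)\le Ce^{-\gamma(t-t')}\psi$ for all $t'<t$. Letting $t'\to-\infty$ gives $w=0$. ∎

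**Proposition 4.3.** *If $u_1,u_2\in\mathcal E$ and $\nu[u_1]\le\nu[u_2]$, then $u_1\le u_2$.*

*Proof.* For $h\ge0$, let $u^h=u_2(\cdot+h,\cdot)$, with associated functions $\rho^h$ and $M^h$. By (ii), $\nu[u^h]\ge e^h\nu[u_1]$, so $M^h\ge e^hM_1$.

Where $\rho_1\ge\varepsilon$, assertion (iii) gives $M^h\ge\kappa\varepsilon^2e^h$. For large $h$ this exceeds $C_{1-\varepsilon}$, which forces $\rho^h>1-\varepsilon$. By Lemma 4.2, $u_1\le u^h$ for all large $h$.

Let $h_*\ge0$ be the least number such that $u_1\le u^h$ for all $h\ge h_*$, and suppose $h_*>0$. By Lemma 4.2, there are $h_j\uparrow h_*$ and points $p_j$ at which

$$\rho_1\ge\varepsilon,\qquad\rho^{h_j}\le1-\varepsilon,\qquad\rho^{h_j}<\rho_1.$$

As $\partial_t\rho_2$ is bounded, $(\rho^{h_*}-\rho_1)(p_j)\to0$. For large $j$ we also have $\rho_1(p_j)\le\rho^{h_*}(p_j)\le1-\varepsilon/2$.

Consider the functions $W_{p_j}$ built from $u^{h_*}$ and from $u_1$. Their difference is nonnegative, solves a linear equation with uniformly bounded potential, and tends to $0$ at the origin. By the Harnack inequality, it tends to $0$ locally uniformly in $\{t<0\}$.

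By (3.7), both transforms are admissible with constants independent of $j$. So (3.11) with $\phi=1$ gives

$$\limsup_{j\to\infty}\,(M^{h_*}-M_1)(p_j)\le C\tau^{1/4}\qquad\text{for every }\tau\le1/2.$$

On the other hand, $(M^{h_*}-M_1)(p_j)\ge(e^{h_*}-1)\kappa\varepsilon^2$. This contradiction shows that $h_*=0$. ∎

### 4.3 Conclusion

*Proof of Theorem 2.2.* Proposition 4.3 and formula (2.1) give (i), and hence injectivity. It remains to prove continuity, surjectivity, and continuity of the inverse.

**Continuity.** Let $u_j\to u$ in $\mathcal E$. The convergence holds locally in $C^1$, so $\rho_j(0,0)\le\theta$ for some $\theta<1$. Thus (3.11) holds uniformly in $j$. For fixed $\tau$ the integrals $I_\phi(\tau)$ converge, and therefore $\nu[u_j]\to\nu[u]$.

**Finite sums of Dirac masses.** Let $\nu=\sum_ia_i\delta_{\lambda_i}$, with $a_i>0$ and distinct points $\lambda_i=(\xi_i,\eta_i)$ satisfying $|\lambda_i|<1$ and $\eta_i>0$. Put

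$$\overline u_i=\frac{a_i}{g(\lambda_i)}K_{\lambda_i},\qquad G_i=\frac{a_i}{2\eta_ig(\lambda_i)}\,e^{(1+|\lambda_i|^2)t-\xi_i\cdot x+\eta_iy}\ \ge\ \overline u_i.$$

Since $\mathcal AE_\lambda$ is a heat kernel, the limit (2.1) for $\overline u_i$ equals $a_i\delta_{\lambda_i}$. Choose $\delta\in(0,\alpha]$ with $(1+\delta)|\lambda_i|^2<1$ for all $i$. Then $f(u)\ge u-Cu^{1+\delta}$, and

$$(\partial_t-\Delta-1)G_i^{1+\delta}=\delta\big(1-(1+\delta)|\lambda_i|^2\big)G_i^{1+\delta}.$$

For large $\Lambda$, the function $\underline u_i=(\overline u_i-\Lambda G_i^{1+\delta})^+$ is therefore a subsolution of (1.1) with values in $[0,1]$. Solve (1.1) from the datum $\max_i\underline u_i$ at time $-j$, and let $j\to\infty$ along a subsequence. This gives $u\in\mathcal E$ with

$$\max_i\underline u_i\le u\le\sum_i\overline u_i.$$

The upper bound yields $\nu[u]\le\nu$. At the points $(-s,-2s\xi,2s\eta)$ with $(\xi,\eta)$ near $\lambda_i$, we have $G_i\to0$ and $\overline u_i/G_i\to1$ uniformly as $s\to+\infty$. Hence $\underline u_i/\overline u_i\to1$ there, and $\nu[u]\ge a_i\delta_{\lambda_i}$ for each $i$. So $\nu[u]=\nu$.

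**Limits.** Let $u_j\in\mathcal E$ with $\nu[u_j]\to\nu$ in $\mathcal M$. By (iii),

$$\kappa\rho_j(-T,0)^2\le e^{-T}\nu[u_j](\mathbb D).$$

So $\rho_j(-T,0)\le1/2$ for some $T$ independent of $j$. Every subsequential limit of $(u_j)$ thus belongs to $\mathcal E$, and has tail measure $\nu$ by continuity. The finite sums above are dense in $\mathcal M$, so the map is onto. By injectivity the whole sequence converges, so the inverse is continuous. ∎

*Proof of Theorem 2.3.* By (ii) and injectivity, $u(t+h,x+che_1,y)=u(t,x,y)$ for all $h$ if and only if $1+|\lambda|^2-c\xi_1=0$ almost everywhere for $\nu[u]$. This gives the bijection.

By (i) and (ii), every $u\in\mathcal E$ is nondecreasing in time. If $u\not\equiv0$, then $M$ increases from $0$ to $+\infty$ with $t$, so by (iii) $u$ goes from $0$ to $\varphi$. For a wave, the strong maximum principle makes the monotonicity strict.

Finally,

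$$1+|\lambda|^2-c\xi_1=\big|\lambda-(\tfrac c2e_1,0)\big|^2+1-\tfrac{c^2}4.$$

Thus $\Sigma_c$ is empty for $c<2$, and $\Sigma_2=\{(e_1,0)\}$. By (ii), the positive multiples of $\delta_{(e_1,0)}$ correspond to the shifts in $x_1$ of a single wave. Shifts in the other $x$ variables leave the measure unchanged, and hence the wave too. ∎

## 5 Convergence for compactly supported data

*Proof of Theorem 2.6.* After a rotation we may take $e=e_1$. For $\zeta\in\mathbb R^n$, let

$$w(t,\zeta)=e^{\zeta_1}U(t,\zeta+2te_1).$$

Then $\partial_tw=\Delta w-qw$. The function $u_0/|z|$ is integrable in $\mathbb R^n$ and compactly supported. Comparison with the linearized equation and the boundedness of $U$ give, for $t\ge1$,

$$w\le Ce^{-|\zeta|^2/(5t)},\qquad w\le Ce^{\zeta_1},\qquad q\le C\big(\sqrt t\,e^{-\zeta_1}\big)^\alpha.\tag{5.1}$$

We write $O(t^{-\infty})$ for a quantity that is smaller than every power of $1/t$.

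**The first moment converges.** Put $P(t)=\int w$ and $D(t)=\int\zeta_1^+w$. The function $P$ is nonincreasing, and $\int_t^{2t}\!\int qw\le P(t)$. Splitting the integrals at $|\zeta_1|=t^{1/4}$ and using (5.1), we get

$$\int_t^{2t}\!\!\int qw|\zeta_1|+\sup_{[t,2t]}\int\zeta_1^-w\le Ct^{1/4}P(t)+O(t^{-\infty}).\tag{5.2}$$

Since $\frac d{dt}\int\zeta_1w=-\int q\zeta_1w$, the oscillation of $D$ on $[t,2t]$ obeys the same bound.

Next, for $t'\in[t,2t)$, test the equation on $\{\zeta_1>-t^{1/4}\}$ with $\operatorname{erf}\big((\zeta_1+t^{1/4})/\sqrt{4(2t-t')}\big)$. By (5.1), the boundary term and the mass outside this half-space are negligible. Hence

$$P(2t)\le Ct^{-1/2}\big(D(t)+t^{1/4}P(t)\big)+O(t^{-\infty}).\tag{5.3}$$

If $P\le Ct^{-a}$ with $a<1/4$, these estimates give $D\le Ct^{1/4-a}$ and then $P\le Ct^{-a-1/4}$. Starting from $a=-1/8$, we reach $a=3/8$. The dyadic sums of (5.2) then converge, and so

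$$D(t)\to D_\infty,\qquad P(t)\le Ct^{-1/2},\qquad\int\zeta_1^-w\to0,\qquad\int_1^\infty\!\!\int qw|\zeta_1|<\infty.\tag{5.4}$$

We claim that $D_\infty>0$. Otherwise, summing from infinity, $P\le Ct^{-a}$ implies $D\le Ct^{1/4-a}$ for $a>1/4$ as well. Iterating with (5.3) gives $P=O(t^{-\infty})$, and therefore $\sup w(t,\cdot)=O(t^{-\infty})$. But Lemma 3.2, with $t_1=2$, $X_1=0$ and $X_2=2se_1$, gives $w(s+5,-10e_1)\ge\kappa s^{-k_0}$. This proves the claim.

**The tail at an intermediate time.** For large $T$, put $L=\frac{n+2}2\ln T=\frac{N+4}2\ln T$. Let $v_T=\mathcal AW_p$ with $p=(T,(2T-L)e_1)$. Formula (3.4) becomes

$$v_T\,d\lambda=\frac{T^{1+n/2}}{(4\pi s)^{n/2}}\,e^{-|\zeta+Le_1|^2/(4s)}\,w(T-s,\zeta)\,d\zeta,\qquad\lambda=e_1-\frac{\zeta+Le_1}{2s}.\tag{5.5}$$

The function

$$\Theta_T=\zeta_1(1-t/T)^{-1-n/2}e^{-|\zeta|^2/(4(T-t))}$$

solves the backward heat equation. It is bounded by $C|\zeta_1|$ for $t\le T/2$, and tends to $\zeta_1$ as $T\to\infty$. By (5.4) and dominated convergence,

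$$\int w\Theta_T\Big|_{t=T/2}=\int w\Theta_T\Big|_{t=1}-\int_1^{T/2}\!\!\int qw\Theta_T\ \longrightarrow\ D_\infty.$$

Take $s=T/2$ in (5.5), that is, $\tau=\tau_T:=1/(2T)$. By (5.4), the mass of $v_T(\tau_T)$ is $O(\sqrt T)$. By (5.1), the region $|\zeta|>T^{3/5}$ is negligible. In the remaining region,

$$\lambda=e_1+o(1),\qquad g^+=\frac{\zeta_1^+}s+O(T^{-4/5}),\qquad e^{-|\zeta+Le_1|^2/(4s)}=(1+o(1))\,e^{-|\zeta|^2/(4s)}.$$

Put $a_*=(4\pi)^{-n/2}D_\infty>0$. For every continuous $\phi$, the quantities associated with $v_T$ therefore satisfy

$$\mu(\tau_T)\le C,\qquad I_\phi(\tau_T)\to a_*\phi(e_1)\quad\text{as }T\to\infty.\tag{5.6}$$

**Conclusion.** On $[\tau_T,1]$, the function $v_T$ satisfies (3.5) uniformly in $T$, because $U$ is bounded. Let $J=1+I+\tau^{1/8}\mu$. By (3.8) and (3.9),

$$J(2\tau)\le(1+C\tau^{1/8})J(\tau),\qquad\mu(2\tau)\le CJ(\tau).$$

Together with (5.6) and the monotonicity of $m$, this gives $\mu\le C$ on $[\tau_T,1]$.

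For $\tau\ge2\tau_T$, comparison with the heat equation gives $v_T\le C\tau^{-n/2}m(\tau/2)$. For $\tau_T\le\tau\le2\tau_T$, formula (5.5) gives $v_T\le CT^{n+1}$. Hence $v_T$ is admissible on $[\tau_T,1]$, uniformly in $T$. Summing (3.10), we obtain

$$|I_\phi(\tau)-I_\phi(\tau_T)|\le C\|\phi\|_{C^2}\,\tau^{1/4}\qquad\text{for }\tau_T\le\tau\le1/2.$$

Let $u_\infty$ be any subsequential limit of $u(T+t,(2T-L)e_1+x,y)$ as $T\to\infty$. It is an entire solution. By (5.6), its transform satisfies

$$|I_\phi(\tau)-a_*\phi(e_1)|\le C\|\phi\|_{C^2}\,\tau^{1/4}.$$

This excludes $u_\infty=\varphi$, for which $I$ is unbounded, and it shows that $\nu[u_\infty]=a_*\delta_{(e_1,0)}$. By Theorem 2.2,

$$u_\infty(t,x,y)=\Phi(x_1-2t-\ln a_*,\,y).$$

The limit does not depend on the subsequence, so the theorem holds with $x_e=\ln a_*$. ∎
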